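\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{obs}{Observation}[section]

\newcommand{\ZN}{\mathbb{Z}_{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A short proof that random subsets of $\ZN$ are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choose $A\subseteq\ZN$ by keeping each element independently with probability $p$, and call $A$ \emph{linear} if every Freiman homomorphism $A\to\ZN$ has the form $x\mapsto ax+b$. Fiz Pontiveros proved that with high probability $A$ is linear when $p=N^{-1/2+\epsilon}$, and is not linear when $1/N\ll p\ll N^{-2/3}$.

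First, we prove this theorem in about a page, using only the pigeonhole principle, a union bound and the inequalities of Markov and Chebyshev. Second, and independently, we adapt the idea to give a short proof of the stronger theorem of Conlon and Gowers that $p\geq K(\log N)^{1/3}N^{-2/3}$ suffices.
\end{abstract}

\section{Introduction}

The additive structure of a set is recorded by its \emph{additive quadruples}, the solutions of $a+b=c+d$. The maps that respect this structure are the basic morphisms of Freiman's theory of set addition.

\begin{definition}
Let $G$ and $H$ be abelian groups and let $A\subseteq G$. A map $f:A\to H$ is a \emph{Freiman homomorphism} if $f(a)+f(b)=f(c)+f(d)$ for every additive quadruple $(a,b,c,d)\in A^4$.
\end{definition}

Every \emph{affine} map, meaning a group homomorphism plus a constant, restricts to a Freiman homomorphism. When $G=H=\ZN$ these are the maps $x\mapsto ax+b$. Following \cite{FP}, we call them and their restrictions \emph{linear}.

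\begin{definition}
A set $A\subseteq\ZN$ is \emph{linear} if every Freiman homomorphism $A\to\ZN$ is linear.
\end{definition}

An interval is linear. A Sidon set with three or more elements is not, because every function on it is a Freiman homomorphism. The theorem of Fiz Pontiveros \cite{FP} concerns \emph{$p$-random} sets, in which each element is present independently with probability $p$. We prove it in the following slightly stronger form. Here $N$ need not be prime, and logarithms are natural.

\begin{theorem}\label{main}
Let $A$ be a $p$-random subset of $\ZN$.
\begin{enumerate}
\item[(i)] If $p\geq 16N^{-1/2}(\log N)^{3/2}$, and in particular if $p=N^{-1/2+\epsilon}$ for a fixed $\epsilon>0$, then with high probability $A$ is linear.
\item[(ii)] If $p=o(N^{-2/3})$ and $Np\to\infty$, then with high probability $A$ is not linear.
\end{enumerate}
\end{theorem}

The condition $Np\to\infty$ is also used in the proof in \cite{FP}. It cannot be dropped, since sets with at most one element are linear.

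The substance of the theorem is part (i). The original proof embeds iterated subdivisions of a triangle in a cell complex built from $A$, and counts the embeddings with Vu's concentration inequality for polynomials. The only other proof we know is due to Conlon and Gowers \cite{CG}. They use a transference principle, based on the complex Hahn--Banach theorem, to obtain the following bound, which is optimal up to the constant.

\begin{theorem}[Conlon--Gowers]\label{sparse}
There is a constant $K$ with the following property. If $G$ is an abelian group of order $N$ and $A$ is a $p$-random subset of $G$ with $p\geq K(\log N)^{1/3}N^{-2/3}$, then with high probability every Freiman homomorphism from $A$ to any abelian group is the restriction of an affine map.
\end{theorem}

Our proof of (i) counts no configurations. We first reveal a small part $B$ of $A$, so small that there are few functions on it. A non-linear Freiman homomorphism on $B$ is obstructed by at least a third of the points of $\ZN$ (Section~\ref{setting}). The rest of $A$ is then very likely to contain an obstruction to each of them (Section~\ref{rounds}). This completes the proof of Theorem~\ref{main}. Sections~\ref{tools} and~\ref{general} are not needed for it; they show that the same idea also proves Theorem~\ref{sparse}.

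Several ingredients are borrowed. The induced function, and the use of triples to show that it is additive, come from \cite{FP}. Exposing a random set in rounds is standard, and Green \cite{Green} counted Freiman homomorphisms through their values on a small determining set. The principle that a structure which is not yet rigid is constrained by many of the possible additions appears in work of Hoffman, Kahle and Paquette \cite{HKP} and of \L uczak and Peled \cite{LP} on the homology of random complexes. The further debts of Sections~\ref{tools} and~\ref{general} are noted there.

We dispose of the lower bound at once. As in \cite{FP}, the reason is that $A$ has fewer non-trivial quadruples than elements.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
An additive quadruple $(a,b,c,d)$ imposes no condition on $f$ unless $\{a,b\}\cap\{c,d\}=\emptyset$. Let $M$ count the quadruples in $A^4$ with this property. In $\ZN$ there are at most $N^3$ of them with four distinct entries, at most $2N^2$ with three, and at most $N$ with two (these have $a=b$, $c=d$ and $c-a=N/2$). Hence
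\[
\mathbb{E}M\leq N^3p^4+2N^2p^3+Np^2=o(Np).
\]
By the inequalities of Markov and Chebyshev, with high probability $M\leq Np/4$ and $|A|\geq Np/2$, so that $|A|-M\geq3$. The Freiman homomorphisms form the kernel of a group homomorphism $\ZN^{A}\to\ZN^{M}$, so there are at least $N^3$ of them. At most $N^2$ are linear.
\end{proof}

\section{Setting and basic observations}\label{setting}

In this section $B\subseteq\ZN$ is a set with $B-B=\ZN$, and $g:B\to\ZN$ is a Freiman homomorphism. The \emph{induced function} $\phi:\ZN\to\ZN$ is given by
\[
\phi(u-v)=g(u)-g(v)\qquad(u,v\in B).
\]
It is well defined because $g$ is a Freiman homomorphism.

\begin{obs}\label{same}
If a Freiman homomorphism $h$ extends $g$, then $h(y)-h(z)=\phi(y-z)$ for all $y,z$ in its domain. To see this, write $y-z=u-v$ with $u,v\in B$.
\end{obs}

\begin{definition}
Let $X(g)$ be the set of all $x\in\ZN$ such that $g$ extends to a Freiman homomorphism on $B\cup\{x\}$.
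\end{definition}

The key point is that these one-point extensions automatically fit together.

\begin{proposition}\label{key}
If $|X(g)|>2N/3$, then every Freiman homomorphism that extends $g$ is linear.
\end{proposition}

\begin{proof}
Write $X=X(g)$. For each $x\in X$, choose an extension of $g$ to $B\cup\{x\}$ and let $F(x)$ be its value at $x$. Given $x,y\in X$, write $x-y=u-v$ with $u,v\in B$. Then $x-u=y-v$, so Observation~\ref{same}, applied to each of the two extensions, gives
\[
F(x)-g(u)=\phi(x-u)=\phi(y-v)=F(y)-g(v).
\]
Therefore
\begin{equation}\label{fit}
F(x)-F(y)=\phi(x-y)\qquad\text{for all }x,y\in X.
\end{equation}

Let $d\in\ZN$. Each of the sets $X$, $X-d$ and $X-d-1$ omits fewer than $N/3$ points, so there is an $x$ with $x,\ x+d,\ x+d+1\in X$. Applying \eqref{fit} to the three pairs among these points gives $\phi(d+1)=\phi(d)+\phi(1)$. As $\phi(0)=0$, it follows that $\phi(d)=d\phi(1)$ for all $d$.

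Now fix $u\in B$. By Observation~\ref{same}, any Freiman homomorphism $h$ extending $g$ satisfies $h(y)=g(u)+(y-u)\phi(1)$, and so is linear.
\end{proof}

\section{Two rounds of exposure}\label{rounds}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $N$ be large, and put $q=3\sqrt{(\log N)/N}$ and $r=(p-q)/(1-q)$. Then $r\geq p-q\geq15N^{-1/2}(\log N)^{3/2}$. We may write $A=B\cup C$, where $B$ is $q$-random, $C$ is $r$-random, and the two are independent.

For each $d\neq0$ we can greedily choose at least $N/3$ disjoint pairs $\{x,x+d\}$, since each such pair meets at most two others. Hence
\[
\mathbb{P}(d\notin B-B)\leq(1-q^2)^{N/3}\leq N^{-3}.
\]
So with high probability $B-B=\ZN$ and, by Chebyshev's inequality, $|B|\leq4\sqrt{N\log N}$. Fix such a set $B$.

Suppose that $A$ admits a non-linear Freiman homomorphism, and let $g$ be its restriction to $B$. Then $C\subseteq X(g)$ by the definition of $X(g)$, and $|X(g)|\leq2N/3$ by Proposition~\ref{key}. There are at most $N^{|B|}$ Freiman homomorphisms $g:B\to\ZN$ with $|X(g)|\leq2N/3$, and for each of them $\mathbb{P}(C\subseteq X(g))\leq(1-r)^{N/3}$. The probability that $A$ is not linear is therefore at most
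\[
N^{|B|}e^{-rN/3}\leq\exp\Big((4-5)N^{1/2}(\log N)^{3/2}\Big)=o(1).\qedhere
\]
\end{proof}

\section{Three lemmas}\label{tools}

The rest of the paper concerns Theorem~\ref{sparse}. From now on $G$ is an abelian group of large order $N$, so that $G$ has $N^3$ additive quadruples. We put $\rho=(\log N)^{1/3}N^{-2/3}$.

We quote one result, Janson's inequality \cite[Theorem 2.14]{JLR}.

\begin{theorem}[Janson]
Let $R$ be an $r$-random subset of a finite set, with $r>0$, and let $\mathcal{E}$ be a non-empty family of $k$-element subsets. Put $\mu=|\mathcal{E}|r^k$ and $\Delta=\sum r^{|E\cup E'|}$, where the sum is over the ordered pairs of intersecting sets $E,E'\in\mathcal{E}$, including those with $E=E'$. Then $R$ contains no member of $\mathcal{E}$ with probability at most $\exp(-\mu^2/(2\Delta))$.
\end{theorem}

\begin{lemma}\label{hit}
There is an absolute constant $\gamma\in(0,1)$ such that the following holds. Let $k\in\{3,4\}$, and let $S\subseteq G^k$ consist of at least $N^{k-1}/8$ solutions of a fixed equation $\pm x_1\pm\dots\pm x_k=z$. If $R\subseteq G$ is $r$-random and $r\geq1/N$, then
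\[
\mathbb{P}(S\cap R^k=\emptyset)\leq\exp\big(-\gamma\min\{N^{k-1}r^k,\,Nr\}\big).
\]
\end{lemma}

\begin{proof}
Only $O(N^{k-2})$ solutions have a repeated entry. The other members of $S$ give a family $\mathcal{E}$ of $\Omega(N^{k-1})$ sets of size $k$, so $\mu=\Omega(N^{k-1}r^k)$. For $1\leq j<k$, any $j$ points lie in $O(N^{k-1-j})$ members of $\mathcal{E}$. Since $Nr\geq1$,
\[
\frac{\Delta}{\mu}\leq1+\sum_{j=1}^{k-1}O\big(N^{k-1-j}r^{k-j}\big)=O\big(1+N^{k-2}r^{k-1}\big).
\]
Now apply Janson's inequality.
\end{proof}

\begin{corollary}\label{cover}
Let $Y\subseteq G$ be a fixed set with $|Y|\geq3N/4$, and let $R$ be $r$-random with $r=(2/\gamma)^{1/3}\rho$. With probability at least $1-1/N$, the set $R'=R\cap Y$ satisfies $R'+R'-R'=G$.
\end{corollary}

\begin{proof}
For each $z\in G$, the equation $x_1+x_2-x_3=z$ has at least $N^2-3N^2/4$ solutions in $Y^3$. By Lemma~\ref{hit}, the probability that none lies in $R^3$ is at most $N^{-2}$.
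\end{proof}

The role of Proposition~\ref{key} is now played by a form of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. We include the usual proof.

\begin{lemma}\label{blr}
Let $U$ be an abelian group. Suppose that $F:G\to U$ satisfies $F(a)+F(b)=F(c)+F(d)$ for all but at most $N^3/8$ additive quadruples. Then $F$ agrees with an affine map on at least $3N/4$ points.
\end{lemma}

\begin{proof}
Some $c$ is the third entry of at most $N^2/8$ of the exceptional quadruples. Replacing $F$ by $x\mapsto F(c+x)-F(c)$, we may assume that $F(x+y)=F(x)+F(y)$ for all but at most $N^2/8$ pairs $(x,y)$. For each $d\in G$, at least $3N^2/4$ pairs then satisfy
\[
F(x+d)+F(y)=F(x+y+d)=F(x)+F(y+d).
\]
Fixing a suitable $y$, we obtain $\phi(d)\in U$ such that $F(x+d)-F(x)=\phi(d)$ for at least $3N/4$ values of $x$. Given $d$ and $d'$, there is thus an $x$ for which this identity holds at each of $(x,d)$, $(x+d,d')$ and $(x,d+d')$. So $\phi$ is a homomorphism. By averaging, some $x$ satisfies $F(x+d)=F(x)+\phi(d)$ for at least $3N/4$ values of $d$.
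\end{proof}

The last lemma will replace the count of functions on $B$. It is a case of the familiar counting bound for sets with distinct subset sums; compare \cite{LY}.

\begin{lemma}\label{generate}
A subgroup of $\ZZ^n$ generated by vectors of $\ell^1$-norm at most $12$ is generated by at most $14n$ of those vectors.
\end{lemma}

\begin{proof}
Take a minimal generating subset, of size $m$. Its $2^m$ subset sums are distinct by minimality, and each has norm at most $12m$. Hence
\[
2^m\cdot2^{-m/2}\leq\sum_{v\in\ZZ^n}2^{-\|v\|_1/24}\leq\Big(1+\frac{48}{\log2}\Big)^n\leq2^{7n}.\qedhere
\]
\end{proof}

\section{The sparse case}\label{general}

We now use three rounds. As in \cite{CG}, we first make every Freiman homomorphism affine on most of $A$, and then on all of it. The union bound in the second round is a sample compression argument in the sense of Littlestone and Warmuth \cite{LW}.

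\begin{proof}[Proof of Theorem~\ref{sparse}]
Put $r=(2/\gamma)^{1/3}\rho$ and $s=K'r$, where $K'$ is a large constant. If $p\geq2r+s$, we may assume that $A\supseteq B\cup C\cup D$, where $B$, $C$ and $D$ are independent random sets with probabilities $r$, $s$ and $r$ respectively.

\medskip
\noindent\emph{First round.} With high probability $|B|\leq2Nr$ and, by Corollary~\ref{cover}, $B+B-B=G$. Fix such a set $B$, and let $(e_u)_{u\in B}$ be the standard basis of $\ZZ^B$. For each $x\in G$ choose a representation $x=u_1+u_2-u_3$ with $u_i\in B$, and put
\[
F(x)=e_{u_1}+e_{u_2}-e_{u_3}\in\ZZ^B.
\]
To each additive quadruple $Q=(a,b,c,d)$ attach the vector
\[
w(Q)=F(a)+F(b)-F(c)-F(d),
\]
which has $\ell^1$-norm at most $12$. For $T\subseteq G$, let $L(T)$ be the subgroup generated by the vectors $w(Q)$ with $Q\in T^4$. Let $S(T)$ be the set of additive quadruples $Q$ in $G$ with $w(Q)\notin L(T)$.

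\medskip
\noindent\emph{Second round.} We claim that $|S(C)|\leq N^3/8$ with high probability. By Lemma~\ref{generate}, there is always a set $T\subseteq C$ with $L(T)=L(C)$ and $|T|\leq56|B|\leq t$, where $t=112Nr$. For this set $S(T)=S(C)$, and so $S(T)\cap C^4=\emptyset$.

Now fix any $T\subseteq G$ with $|S(T)|>N^3/8$. Conditioned on $T\subseteq C$, the set $C$ is distributed as the union of $T$ and an $s$-random set. Since $N^2s^3\geq1$, Lemma~\ref{hit} gives
\[
\mathbb{P}\big(T\subseteq C\text{ and }S(T)\cap C^4=\emptyset\big)\leq s^{|T|}e^{-\gamma Ns}.
\]
Moreover,
\[
\sum_{|T|\leq t}s^{|T|}\leq(2/\gamma)^t\sum_{T\subseteq G}(\gamma s/2)^{|T|}\leq(2/\gamma)^te^{\gamma Ns/2}.
\]
The claim therefore fails with probability at most $(2/\gamma)^{112Nr}e^{-\gamma K'Nr/2}$, which is $o(1)$ if $K'$ is large enough. Fix a set $C$ for which it holds.

\medskip
\noindent\emph{Third round.} Let $\pi$ be the quotient map from $\ZZ^B$ to $U=\ZZ^B/L(C)$. By Lemma~\ref{blr}, $\pi\circ F$ agrees with an affine map $\alpha:G\to U$ on a set $Y$ with $|Y|\geq3N/4$. The set $Y$ depends only on $B$ and $C$. By Corollary~\ref{cover}, with high probability $D'=D\cap Y$ satisfies $D'+D'-D'=G$.

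\medskip
Assume that all three rounds succeed, and let $f:A\to H$ be any Freiman homomorphism. Let $\theta:\ZZ^B\to H$ be the group homomorphism with $\theta(e_u)=f(u)$. Then $f=\theta\circ F$ on $A$, by the definition of $F$. Since $C\subseteq A$, it follows that $\theta$ vanishes on $L(C)$, so $\theta=\bar\theta\circ\pi$ for some homomorphism $\bar\theta:U\to H$. Thus $f$ agrees on $D'$ with the affine map $\bar\theta\circ\alpha$. Every element of $A$ lies in $D'+D'-D'$, so the two maps agree on all of $A$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLR}
M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993), 549--595.

\bibitem{CG}
D. Conlon and W. T. Gowers, Freiman homomorphisms on sparse random sets, \emph{Q. J. Math.} 68 (2017), 275--300.

\bibitem{FP}
G. Fiz Pontiveros, Freiman rank of random subsets of $\ZN$, arXiv:1004.3709 (2010). A revised version appeared as Freiman homomorphisms of random subsets of $\ZN$, \emph{Combin. Probab. Comput.} 22 (2013).

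\bibitem{Green}
B. Green, Counting sets with small sumset, and the clique number of random Cayley graphs, \emph{Combinatorica} 25 (2005), 307--326.

\bibitem{HKP}
C. Hoffman, M. Kahle and E. Paquette, The threshold for integer homology in random $d$-complexes, arXiv:1308.6232.

\bibitem{JLR}
S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{LY}
V. F. Lev and R. Yuster, On the size of dissociated bases, arXiv:1005.0155.

\bibitem{LW}
N. Littlestone and M. K. Warmuth, Relating data compression and learnability, manuscript, University of California, Santa Cruz, 1986.

\bibitem{LP}
T. \L uczak and Y. Peled, Integral homology of random simplicial complexes, arXiv:1607.06985.

\end{thebibliography}

\end{document}
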